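\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dc}{\operatorname{dc}}

\title[Density of abelian normal subgroups]{Density of abelian normal subgroups in groups of exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the proportion of a ball in a Cayley graph of a group $G$ of exponential growth that lies in an abelian normal subgroup $A$. If $G/A$ is cyclic, we show that this proportion decays exponentially for every finite generating set, and so does the probability that a simple commutator vanishes. In general, however, the limit superior of the proportion can be arbitrarily close to $1$. As a consequence, we disprove the conjecture of Antol\'in, Martino and Ventura that a finitely generated group with positive degree of commutativity is virtually abelian. We also answer the corresponding question of Martino, Tointon, Valiunas and Ventura about nilpotence.
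\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The density of abelian normal subgroups in groups of exponential growth has been investigated mostly for extensions by $\Z$. Call a subset of a group \emph{exponentially negligible} if the proportion of the ball of radius $n$ that it occupies decays exponentially in $n$ (see Definition~\ref{d:negl}). Valiunas \cite{val} proved that in an ascending HNN-extension of $\Z^m$ of exponential growth, the kernel of the natural map to $\Z$ is exponentially negligible for every finite generating set. He deduced the same for
\[
\cN_r(G)=\{(x_0,\ldots,x_r)\in G^{r+1}\mid [x_0,\ldots,x_r]=1\},\qquad r\geq1,
\]
where commutators are left-normed, and suggested that the argument might extend to abelian kernels of finite rank.

Weaker conclusions are known for other kernels. Extending work of Cox \cite{cox}, de las Heras, Klopsch and Zozaya \cite{hkz} showed that the base of a wreath product with top group $\Z$ has density zero for every generating set. For a general abelian-by-cyclic group $A\rtimes\langle t\rangle$ they obtained density zero for generating sets contained in $A\cup\{t\}$. Guo \cite{guo} treated the conjugacy ratio for such generating sets, and Marashdeh \cite{mar} computed the growth rate of the base of a lamplighter group for a particular generating set. Our first result needs no assumption on the abelian kernel or on the generators.

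\begin{thm}[see Theorem~\ref{t:cyclic}] \label{t:intro1}
Let $G$ be a finitely generated group of exponential growth with an abelian normal subgroup $A$ such that $G/A\cong\Z$. Then $A$ and all the sets $\cN_r(G)$ are exponentially negligible with respect to every finite generating set.
\end{thm}

These results support a general conjecture. The \emph{degree of commutativity} $\dc_S(G)$ is the limit superior of the probability that two uniformly random elements of the ball of radius $n$ commute. Antol\'in, Martino and Ventura \cite{amv} conjectured that $\dc_S(G)>0$ only if $G$ is virtually abelian. This holds when the balls form a F{\o}lner sequence \cite{tointon}, for hyperbolic groups \cite{amv}, and for wreath products with top group $\Z$ \cite{hkz}; see \cite{mv} for a recent account. Martino, Tointon, Valiunas and Ventura \cite{mtvv} asked, more generally, whether $\cN_r(G)$ has density zero whenever $G$ is not virtually nilpotent. Either statement would force every abelian subgroup of a group of exponential growth to have density zero. Our main result shows that this fails.

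\begin{thm}[see Theorem~\ref{t:dense}] \label{t:intro2}
For every $\varepsilon>0$ there exist a group $G$ of exponential growth, a finite generating set $S$ and an abelian normal subgroup $A$ which, for infinitely many $n$, contains a proportion greater than $1-\varepsilon$ of the ball of radius $n$.
\end{thm}

As an application, we settle both problems in the negative.

\begin{thm}[see Corollary~\ref{c:dc}] \label{t:intro3}
For every $\varepsilon>0$ there exist a group $G$ of exponential growth and a finite generating set $S$ with $\dc_S(G)>1-\varepsilon$. Moreover, $\cN_r(G)$ has upper density greater than $1-\varepsilon$ for every $r\geq1$.
\end{thm}

Groups that satisfy a law with high probability without satisfying it virtually were known for Burnside laws \cite{gg,ggo} and, with respect to random walks, for the metabelian law \cite{abgk}. For simple commutators there are no such examples with respect to random walks \cite{tointon,mtvv}.

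The results are stated precisely in Section~\ref{s:results}, and Theorem~\ref{t:cyclic} is proved in Section~\ref{s:cyclic}. The remaining sections prove Theorem~\ref{t:dense}. We construct the groups in Section~\ref{s:construction}, describe their efficient words in Section~\ref{s:words}, and count elements of balls in Section~\ref{s:count}.

\section{Main definitions and results} \label{s:results}

For a finite generating set $S$ of $G$, write $B_S(n)$ for the set of products of at most $n$ elements of $S\cup S^{-1}$.

\begin{defn} \label{d:negl}
For $\mathcal{A}\subseteq G^r$, put $\gamma_n^S(\mathcal{A})=|\mathcal{A}\cap B_S(n)^r|/|B_S(n)|^r$. The \emph{upper density} of $\mathcal{A}$ is $\limsup_n\gamma_n^S(\mathcal{A})$. The set $\mathcal{A}$ is \emph{exponentially negligible} if $\limsup_n\gamma_n^S(\mathcal{A})^{1/n}<1$.
\end{defn}

Thus $\dc_S(G)$ is the upper density of $\cN_1(G)$.

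\begin{thm} \label{t:cyclic}
Let $G$ be a finitely generated group of exponential growth, and let $\tau\colon G\to\Z$ be an epimorphism with abelian kernel $A$. For every finite generating set, $A$ is exponentially negligible in $G$, and $\cN_r(G)$ is exponentially negligible in $G^{r+1}$ for all $r\geq1$.
\end{thm}

We prove Theorem~\ref{t:cyclic} in Section~\ref{s:cyclic}. Our examples in the opposite direction are lamplighter groups with three extra generators that permute the lamps.

\begin{defn} \label{d:G}
Let $\LL=\Z+\frac12$, let permutations act on the right, and define $t\in\operatorname{Sym}(\LL)$ by $xt=x-1$. Given $a,b,c\in\operatorname{Sym}(\LL)$, put $Q=\langle t,a,b,c\rangle$. For an integer $p\geq2$, let $A(p)$ be the group of finitely supported functions $\LL\to\Z/p\Z$, and let
\[
G(p)=A(p)\rtimes Q,\qquad g\mathbf{1}_xg^{-1}=\mathbf{1}_{xg^{-1}}\quad(g\in Q,\ x\in\LL).
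\]
This group is generated by $S=\{a,b,c\}\cup\{(i\mathbf{1}_{1/2})t\mid i\in\Z/p\Z\}$.
\end{defn}

The group $G(p)$ contains $(\Z/p\Z)\wr\Z$, so it has exponential growth and is not virtually nilpotent.

\begin{thm} \label{t:dense}
There exist $a,b,c\in\operatorname{Sym}(\LL)$ and a constant $C$ such that, for every $p$, the subgroup $A(p)$ has upper density at least $1-C/p$ in $G(p)$ with respect to $S$.
\end{thm}

A simple commutator vanishes if its first two entries lie in $A(p)$. This gives the following.

\begin{cor} \label{c:dc}
For every $r\geq1$, the set $\cN_r(G(p))$ has upper density at least $1-2C/p$. In particular, $\dc_S(G(p))\geq1-2C/p$. \qed
\end{cor}

\begin{rmk}
The bound in Theorem~\ref{t:dense} is optimal up to the value of $C$. Indeed, let $A$ be a proper subgroup of a group $\langle S\rangle$, and take $s\in S\setminus A$. One of $g$ and $gs$ always lies outside $A$. Hence $|B_S(n)\setminus A|\geq|B_S(n-1)|/2\geq|B_S(n)|/(4|S|+2)$ for $n\geq1$, and here $|S|\leq p+3$.

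Like the conjecture, the theorem concerns a limit superior, and the radii that we use are very sparse. We do not decide the conjecture within the class of soluble groups.
\end{rmk}

\begin{rmk}
The idea is to produce short words $y_j$ in $a,b,c$ and huge integers $H_j$ such that $(t^{H_j}y_j)^4$ is trivial in $Q$ but visits $4H_j$ different lamps. Its cyclic shifts give about $H_jp^{4H_j}$ elements of $A(p)$, far more than the power of $t$ of the same length gives. Random choices will ensure that the other words lose many lamps by visiting them twice.

Several tools are borrowed. Counting in permutational wreath products through the set of visited lamps, the \emph{inverted orbit}, is due to Bartholdi and Erschler \cite{be}. The group $K$ below is a centre-by-metabelian group of the kind introduced by Hall \cite{hall}. Lemma~\ref{l:trans} uses a low-dimensional variant of the reflection representation of a Coxeter group. The induction on scales in Proposition~\ref{p:structure}(i) resembles the sparsity arguments of G\'acs \cite{gacs}.
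\end{rmk}

\section{Negligibility for cyclic quotients} \label{s:cyclic}

In this section we prove Theorem~\ref{t:cyclic}. The device of inserting the same elements into both halves of a geodesic comes from \cite{val}.

Choose $t\in G$ with $\tau(t)=1$. Conjugation makes $A$ a module over $\Z[t^{\pm1}]$, generated by the elements $st^{-\tau(s)}$ for $s\in S$. We may assume that $S=S^{-1}$. Let $A_0$ be the submodule of elements killed by some polynomial $(t^N-1)^M$ with $N,M\geq1$.

\begin{lem} \label{l:module}
The number $|A_0\cap B_S(n)|$ is bounded by a polynomial in $n$. Moreover, there exist $a\in A$ and an integer $R\geq1$ such that the sums $a_T=\sum_{i\in T}t^ia$, for finite $T\subset R\Z$, are pairwise distinct.
\end{lem}

\begin{proof}
As $A$ is Noetherian, a single $f=(t^N-1)^M$ kills $A_0$. If $fa\in A_0$ then $a\in A_0$, so $A_0\cap fA=0$. Thus $A_0$ embeds in the virtually nilpotent group $G/fA$, which proves the first claim.

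Since $G$ has exponential growth, $fA\neq0$. Take $a\in fA$ whose annihilator is a prime ideal $\mathfrak{p}$. As $a\notin A_0$, the image of $t$ in $\Z[t^{\pm1}]/\mathfrak{p}$ is not a root of unity. The fraction field therefore has an absolute value with $|t|\neq1$: this is clear if $t$ is transcendental over the prime field, and is Kronecker's theorem otherwise. Choose $R$ with $\max(|t|^R,|t|^{-R})\geq2$. In a non-empty signed sum of distinct powers of $t^R$, one term then dominates all the others together.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cyclic}]
Let $\kappa>1$ be the growth rate, so that $\kappa^n\leq|B_S(n)|\leq\kappa^{n+o(n)}$. Choose a geodesic word for each $g\in A\cap B_S(n)$. If $|\tau|\leq\eta n$ on all of its prefixes, then $g$ is a sum of at most $n$ elements of a fixed set of size at most $|S|(2\eta n+1)$. Counting multisets, we may fix $\eta>0$ so small that there are at most $\kappa^{n/2}$ such $g$ for large $n$.

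Let $Z$ be the number of remaining elements. Each has the form $g=g_1g_2^{-1}$, with $|g_1|+|g_2|\leq n$ and with $\tau(g_1)=\tau(g_2)$ of absolute value greater than $\eta n$. Let $T$ consist of $k$ multiples of $R$ between $0$ and $\tau(g_1)$. For each $i\in T$, a geodesic for $g_1$ has a prefix on which $\tau$ is within bounded distance of $i$. Inserting a word of bounded length there multiplies $g_1$ on the left by the element $t^ia$ of $A$. The same applies to $g_2$. Hence $|a_Tg_l|\leq|g_l|+Dk$ for $l=1,2$, with a constant integer $D$.

The pairs $(a_Tg_1,a_Tg_2)$ are distinct for different $T$, and each determines $g=(a_Tg_1)(a_Tg_2)^{-1}$. With $k=\lfloor\varepsilon n\rfloor$ we obtain
\[
Z\binom{\lfloor\eta n/R\rfloor}{k}\leq\sum_{i=0}^n|B_S(i+Dk)|\,|B_S(n-i+Dk)|\leq\kappa^{n+2Dk+o(n)}.
\]
For small fixed $\varepsilon>0$ and large $n$, the binomial coefficient is at least $(\eta/(2R\varepsilon))^k\geq(2\kappa^{2D})^k$. So $Z\leq2^{-k}\kappa^{n+o(n)}$, and $A$ is exponentially negligible.

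It remains to count the tuples in $\cN_r(G)$ with no entry in $A$. For $x\notin A$, the map $u\mapsto[u,x]=(t^{-\tau(x)}-1)u$ is injective on $A/A_0$. Hence such a tuple has $[x_0,x_1]\in A_0$. By the same injectivity, for fixed $x_0$, two solutions $x_1\in B_S(n)$ in one coset of $A$ differ by an element of $A_0\cap B_S(2n)$. Only $O(n)$ cosets meet $B_S(n)$, so Lemma~\ref{l:module} leaves polynomially many choices of $x_1$, uniformly in $x_0$.
\end{proof}

\section{Construction of the groups \texorpdfstring{$G(p)$}{G(p)}} \label{s:construction}

In this section we define $a,b,c$, of which $b$ and $c$ will be involutions. Nothing here or in Section~\ref{s:words} depends on $p$, apart from the interpretation in \eqref{e:ball}. Intervals of points are subsets of $\LL$, an \emph{annulus} is a set $\{x\in\LL\mid u<|x|<u'\}$, and $\iota$ is the reflection $x\mapsto-x$. Logarithms are to base $2$.

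\subsection*{Words and lamps}

A \emph{word} is a word $w$ in $t^{\pm1}$ and the \emph{control letters} $a^{\pm1},b,c$. We write $\bar w$ for the permutation that it represents. Place a token at each point of $\LL$, and apply the letters of $w$ from left to right. A letter $t^{\pm1}$ \emph{lights} the token that it carries across $0$. For instance, if $e>0$ then $t^e$ lights the tokens starting in $(0,e)$ and leaves them in $(-e,0)$.

Let $\Lambda(w)$ be the set of initial positions of lit tokens, and call $\delta(w)=|w|-|\Lambda(w)|$ the \emph{defect} of $w$. Put $F(w)=\{f\bar w\mid f\in A(p),\ \operatorname{supp}f\subseteq\Lambda(w)\}$. By the definition of $S$,
\begin{equation} \label{e:ball}
B_S(n)=\bigcup_{|w|\leq n}F(w),\qquad |F(w)|=p^{|w|-\delta(w)}.
\end{equation}
The defect counts the control letters and the letters that light an already lit token. It is therefore at least the sum of the defects of any disjoint subwords. A \emph{run} is a maximal non-empty subword consisting only of $t$ or only of $t^{-1}$. Since $tt^{-1}$ and $t^{-1}t$ light one token twice, $w$ has at most $\delta(w)+1$ runs.

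\subsection*{Parameters}

Let $q_0$ be a sufficiently large power of $2$, and put
\[
q_{j+1}=q_j^{100},\qquad E_j=q_j-1,\qquad H_j=2^{(j+1)q_j},\qquad \nu_j=(j+1)^3.
\]
Put $m_0=1$ and $\rho_0=H_0$. For $j\geq1$, put $m_j=\nu_jE_j$, $T_j=\nu_j+30$ and $\rho_j=T_j^2H_j$.

When a level $j\geq1$ is fixed, we drop the subscript from $E,H,\nu,m,T$, and write
\[
q=q_{j+1},\qquad k_i=H_{j-1}^{2(3/2)^i},\qquad I=\log q_j,\qquad J=\nu+1,\qquad \bar k=k_{I+2J+4}.
\]
Thus $k_{i+1}=k_i^{3/2}$. Let $R$ be the least power of $2$ with $R\geq k_{I+J}$. We have $\log k_I=2jq_{j-1}q_j^{\log(3/2)}$, where $0.58<\log(3/2)<0.59$, and $\log q_j=100^j\log q_0$. So for large $q_0$ and all $j\geq1$,
\begin{equation} \label{e:sizes}
2^j\leq m\leq q^{1/50},\qquad q^{j+5}\leq k_0^{1/100},\qquad \rho_{j-1}\leq k_0,\qquad q_j^{1/2}\leq\log R\leq\log\bar k\leq q_j^{0.7}.
\end{equation}
In particular, $q^2$ divides $\rho_{j-1}$, $R$ and $H/2$. All numerical inequalities below follow from these estimates for large $q_0$, uniformly in $j$.

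\subsection*{The control group}

Let $K$ be the group of transformations of $\F_2[X^{\pm1}]^2$ generated by
\[
a\colon(u,v)\mapsto(Xu,v),\qquad b\colon(u,v)\mapsto(u+1,v),\qquad c\colon(u,v)\mapsto(u,v+u).
\]
An element of word length $l$ has the form $(u,v)\mapsto(X^nu+f_1,\ v+f_2u+f_3)$, with all exponents of $X$ in $[-l,l]$. The element
\[
y_j=[b,c]\,[a^{-E_j}ba^{E_j},c]\colon(u,v)\mapsto(u,\ v+1+X^{E_j})
\]
is a central involution, of word length $\lambda_j\leq5E_j$. Let $N_j=\langle y_1,\ldots,y_j\rangle\cong(\Z/2\Z)^j$. Every element of $N_j\setminus N_{j-1}$ has length at least $E_j$. At a fixed level we write $y=y_j$ and $\lambda=\lambda_j$. Inside a word, $y$ stands for any string of $\lambda$ control letters representing it in $K$.

Substituting $\theta\in\F_q^\times$ for $X$ gives an action of $K$ on $\F_q^2$. For $i>j$ the element $y_i$ acts trivially, since $q-1$ divides $E_i$. Call $\theta$ \emph{good} if $N_j$ acts freely.

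\begin{lem} \label{l:K}
\begin{enumerate}[(i)]
\item Good values of $\theta$ exist. Let $g\in K\setminus N_j$ have length at most $m$. For a uniformly random good $\theta$ and a uniformly random $\xi\in\F_q^2$, the probability that $\xi g\in\xi N_j$ is at most $q^{-1/2}$.
\item Suppose that $N_j$ acts on a finite set, and that the number of orbits with each given stabiliser is divisible by $q^2$. Then the action extends to $K$, with $y_i$ acting trivially for all $i>j$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a non-trivial element of $K$ with exponents in $[-m,m]$. Its fixed points $(u,v)$ satisfy an equation $f(\theta)u+f'(\theta)=0$, where the Laurent polynomials $f,f'$ are not both zero and have exponents in $[-m,m]$. For uniform $\theta\in\F_q^\times$ and $u\in\F_q$, this has probability at most $4m/q$. Applying this to $N_j\setminus\{1\}$ and to $gN_j$ proves (i).

For (ii), fix a good $\theta$ and take copies of the $K$-sets $\F_q^2/N'$ for $N'\leq N_j$. Each consists of $q^2/2^j$ orbits of $N_j$, all with stabiliser $N'$.
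\end{proof}

We now make $K$ act on $\LL$; this defines the permutations $a,b,c$. The action is trivial on $(-\rho_0,\rho_0)$. For each $j\geq1$, it preserves the annulus $\rho_{j-1}<|x|<\rho_j$, on which $y_i$ acts trivially for $i>j$. We fix $j$ and treat the parts $|x|<R$ and $|x|>R$ of this annulus separately.

\subsection*{The inner part}

Let $\Sigma$ be the graph with vertices $(i,h)$, for $1\leq i\leq j$ and $h\in\Z$, and with edges
\[
(i,h)\sim(i',h)\quad(i\neq i'),\qquad\qquad(i,h)\sim(i,h\pm H_i)\quad(i<j).
\]
Its degrees are at most $j+1$. For $s=(i,h)$, let $\epsilon_s=1$ if $i<j$, and $\epsilon_s=0$ if $i=j$. Let $V=\F_q^{j+4}$. Given \emph{labels} $\alpha_s,\beta_s\in\F_q$, put
\[
\bfe_s=(1,\alpha_s,\ldots,\alpha_s^{j+2},\epsilon_s)\in V.
\]
Let $\phi_s$ be the linear form on $V$ whose last coefficient is $0$, and whose other coefficients are those of the polynomial $\prod(Y-\alpha_{s'})$, where $s'$ ranges over $s$ and its neighbours. Thus $\phi_s(\bfe_{s''})=\prod(\alpha_{s''}-\alpha_{s'})$. Define
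\[
v\tau_s=v+\beta_s\phi_s(v)\bfe_s.
\]
The maps $\tau_s$ are involutions, and those at adjacent vertices commute. Let $\chi(v)\in\F_2$ be the trace of the last coordinate of $v$. It is preserved by every $\tau_{(j,h)}$.

Let $k=k_i$ with $0\leq i<I+J$, and let $L$ be the least power of $2$ with $L\geq k^{1.1}$. A \emph{gadget of scale $k$} is an annulus of width $4L|V|2^j\leq k^{1.2}$ whose points are named
\[
(h,v,n,\varepsilon)\in\{1,\ldots,4L\}\times V\times N_j\times\{\pm1\}.
\]
Each pair $(v,n)$ is assigned two opposite intervals of length $4L$. We name their points so that $\iota$ changes only $\varepsilon$, the shift $t$ replaces $h$ by $h+\varepsilon$ within an interval, and the point $(h,v,n,\varepsilon)$ has sign $\varepsilon(-1)^{\chi(v)}$. The \emph{core} consists of the points with $L<h\leq3L$.

Choose the labels independently and uniformly. On the core, set
\begin{align*}
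(h,v,n,\varepsilon)y_i&=(h,\ v\tau_{(i,h)},\ ny_i,\ -\varepsilon)\qquad(i<j),\\
(h,v,n,\varepsilon)y_j&=(h,\ v\tau_{(j,h)},\ ny_j,\ \varepsilon).
\end{align*}
This is a free action of $N_j$. Choose a uniformly random good $\theta$, and a uniformly random $N_j$-equivariant bijection $\Phi$ from the core to a disjoint union $\Xi$ of copies of $\F_q^2$. Let $K$ act on the core through $\Phi$.

For each such $k$, place $\lceil k^{0.1}\rceil$ independent gadgets in the annulus $k^{1.3}<|x|<4k^{1.3}$, with boundaries at multiples of $q^2$. Divide the rest of $\rho_{j-1}<|x|<R$ into annuli of width $q^2$. On these annuli, and on the complement of the core in each gadget, let $y_1,\ldots,y_{j-1}$ act as $\iota$ and let $y_j$ act trivially. Extend the action to $K$ on each of these sets by Lemma~\ref{l:K}(ii).

Call the gadgets, the annuli of width $q^2$ and the interval $(-\rho_{j-1},\rho_{j-1})$ \emph{cells}. We record two properties.
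\begin{equation} \label{e:cells}
\begin{gathered}
\text{The cells are $K$-invariant, and those meeting $(-k^{3/2},k^{3/2})$ have width at most $k^{1.2}$.}\\
\text{On $U=(-R,R)$, the element $y$ preserves signs.}
\end{gathered}
\end{equation}

\subsection*{The outer part}

On $R<|x|<\rho_j$, let $y_1,\ldots,y_{j-1}$ act as $\iota$. We define $y$ there by specifying the involution $z=\iota y$, which is already defined on $U$. Write $z'=t^Hzt^{-H}$, so that $xz'=(x-H)z+H$. For the moment we regard $z$ as trivial outside $(-\rho_j,\rho_j)$.

For $x\in U$, let $z$ send $x\pm3H$ to $xz\pm3H$ and exchange $x\pm H$ with $x\pm4H$. It fixes the remaining points of $U+H\Z$. The points of $U+H\Z$ moved by both $z$ and $z'$ form the orbits
\begin{equation} \label{e:squares}
\{x,\ xz,\ x-3H,\ xz-3H\},\qquad\{x+H,\ xz+H,\ x+4H,\ xz+4H\}\qquad(x\in U),
\end{equation}
on which $z$ and $z'$ commute. Since $x$ and $xz$ have opposite signs, each of these orbits has four points and meets $(0,H)$ once.

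The rest of $\LL$ is the union of the \emph{columns} $\pm x+H\Z$, for $x\in(R,H/2)$. Call an involution $z$ of a column \emph{admissible} if
\begin{itemize}
\item it commutes with $\iota$ and with $z'$, and sends no point to its negative;
\item it moves exactly $4T$ points, all in $(-\rho_j,\rho_j)$;
\item $x$ and $H-x$ lie in different orbits of $\langle z,z'\rangle$, both of size four.
\end{itemize}
There are at most $(4T^2)!$ admissible involutions. To obtain examples, start with one of the lists of transpositions
\begin{gather}
(x,P),\quad(x-H,P'),\quad(P'+H,P''),\quad(P-H,P''-H); \label{e:type1}\\
(x,x+H),\quad(x-H,P'),\quad(x+2H,P'+H). \label{e:type2}
\end{gather}
Add further transpositions to make $T$ in all, and then add all their conjugates by $\iota$. We require the absolute values of $x,P,P',P''$ and of the further points to differ pairwise by at least $4H$. There is room for this in $(-\rho_j,\rho_j)$. The points moved by both $z$ and $z'$ then form two orbits of size four, on which $z$ and $z'$ commute. One is $\{x,P,P'',P'+H\}$, respectively $\{x,x+H,x+2H,P'+H\}$, and the other is its reflection in $H/2$. So these involutions are admissible.

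On each column, independently, let $z$ be a uniformly random admissible involution. In $R<|x|<\rho_j$, the group $\langle\iota,z\rangle$ has $3R+T(H/2-R)$ orbits of size four, and its other orbits are fixed pointwise by $z$. Hence Lemma~\ref{l:K}(ii) extends the action to $K$. This completes the construction.

\begin{lem} \label{l:relations}
For every outcome of the random choices and every $j$, the following hold on all of $\LL$.
\begin{enumerate}[(i)]
\item The involution $y$ commutes with $\iota$, and $z=\iota y$ commutes with $z'=t^Hzt^{-H}$.
\item The word $(t^Hy)^4$ represents the identity and lights $4H$ different tokens.
\end{enumerate}
\end{lem}

\begin{proof}
Commutation with $\iota$ holds by construction. The involution $z$ is the product of a part supported in $(-\rho_j,\rho_j)$ and of parts supported in the cores of gadgets of higher levels. These supports are more than $H$ apart. The first part commutes with its conjugate by $t^H$, as we have just seen. So does each of the others, because at every higher level $L>H$ and $(j,h)$ is adjacent to $(j,h\pm H)$. This proves (i).

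The reflection $t^H\iota$ preserves $(0,H)$ and conjugates $z'$ to $z$. Hence $g=t^Hy=z'\cdot t^H\iota$ satisfies $g^2=z'z$ and $g^4=1$. The four runs light the images of $(0,H)$ under the powers of $g$, which are its images under $1,z,z',zz'$. These are disjoint by \eqref{e:squares} and admissibility.
\end{proof}

\subsection*{Fixing the random choices}

Fix $j$, and let $W$ be the right-angled Coxeter group on $\Sigma$, in which adjacent generators commute. Let $M=W\rtimes\langle t,\iota\rangle$, where the infinite dihedral group acts by $t(i,h)t^{-1}=(i,h+1)$ and $\iota(i,h)\iota=(i,-h)$. Embed $N_j$ in $M$ by
\[
y_i=\iota\cdot(i,0)\quad(i<j),\qquad\qquad y_j=(j,0).
\]
There is a retraction $M\to N_j$ that kills $t,\iota$ and sends $(i,h)$ to $y_i$. By Lemma~\ref{l:relations}(i), the group $M$ acts on $\LL$, compatibly with $t$, $\iota$ and $N_j$.

Let $k=k_i$ with $i<I+J$. Call a word \emph{$k$-short} if it has at most $m$ control letters and at most $m$ runs, each shorter than $k$. It then has at most $\ell=mk$ letters $t^{\pm1}$. Split such a word $u$ into syllables lying alternately in $M$ and $K$, where the first and last lie in $M$ and may be empty. Whenever an interior syllable belongs to $N_j$, merge it with its two neighbours. This ends with an expression
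\begin{equation} \label{e:normal}
\bar u=\mu_0g_1\mu_1\cdots g_d\mu_d,\qquad d\leq m,\quad g_i\in K\setminus N_j,\quad\mu_i\in M,\quad\mu_1,\ldots,\mu_{d-1}\notin N_j.
\end{equation}
The expression does not depend on the random choices. Using the retraction, we see that at every stage a $K$-syllable is the product of the control letters in the subword from which it came. So each $g_i$ has length at most $m$. Each $\mu_i$ is a product of at most $\ell$ letters $t^{\pm1}$ and at most $m$ elements of $N_j$, the latter being the products of the control letters in disjoint subwords of $u$.

Call $u$ \emph{tame} if $d=0$ and the $W$-component of $\mu_0$ lies in the subgroup generated by the vertices $(j,h)$. In this case the dihedral component is a power of $t$. Indeed, there is a homomorphism $M\to\Z/2\Z$ counting $\iota$ and the letters $(i,h)$ with $i<j$, and it kills $t$ and $N_j$. A reduced word for the $W$-component can be obtained by deleting letters. So a tame word satisfies
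\begin{equation} \label{e:tame}
\bar u=t^{h_0}yt^{h_1}\cdots yt^{h_r},\qquad h_1,\ldots,h_{r-1}\neq0.
\end{equation}
Here each $|h_0+\cdots+h_i|$ is at most the number of letters $t^{\pm1}$ in $u$. Moreover, $u$ has at least $rE$ control letters, and their product in $K$ is $y^r$.

The gadgets will penalise all the other $k$-short words. We use the Schwartz--Zippel lemma \cite{schwartz}: a non-zero polynomial of total degree $D$ over $\F_q$ vanishes at a uniformly random point with probability at most $D/q$.

\begin{lem} \label{l:trans}
Let $s_1\cdots s_r$ be a reduced word in $W$ with $1\leq r\leq m^2$. Choose the labels and $v\in V$ uniformly. With probability at least $1-q^{-3/4}$, the vectors $v$ and $v\tau_{s_1}\cdots\tau_{s_r}$ differ in the first coordinate. If some $\epsilon_{s_i}=1$, the same holds for the last coordinate.
\end{lem}

\begin{proof}
Call $i$ \emph{marked} if the coordinate in question of $\bfe_{s_i}$ is $1$. Write $i\to i'$ if $i<i'$ and the vertices $s_i,s_{i'}$ are distinct and non-adjacent. The coordinate changes by the sum, over paths $i_1\to\cdots\to i_l$ ending at a marked index, of
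\[
\beta_{s_{i_1}}\cdots\beta_{s_{i_l}}\ \phi_{s_{i_1}}(v)\,\phi_{s_{i_2}}(\bfe_{s_{i_1}})\cdots\phi_{s_{i_l}}(\bfe_{s_{i_{l-1}}}).
\]
Each term is a non-zero polynomial in the labels and $v$, of degree at most $(j+3)r+1$. It suffices to find a path whose monomial in the $\beta_s$ is shared by no other path.

Order the indices by the transitive closure of $\to$, and keep only those lying weakly below a marked index. Every path in the sum is a chain in this poset, and every maximal chain is such a path. Since the word is reduced, the occurrences of any one letter form a chain. List the letters in some order. For each letter in turn, select all of its occurrences that are comparable with everything selected so far. The result is a maximal chain. By induction along the list, it is the only chain with the same number of occurrences of every letter.
\end{proof}

\begin{lem} \label{l:gadgets}
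The gadgets of scale $k$ can be chosen so that the following holds. For every $k$-short word $u$ that is not tame and all signs $\sigma,\sigma'$, at least $m$ of the gadgets contain a point of sign $\sigma$ that $\bar u$ sends to a point of sign $\sigma'$ in the same gadget.
\end{lem}

\begin{proof}
We show that one gadget contains such a point with probability at least $1/5$, by an event that depends only on that gadget. By Chernoff's bound, fewer than $m$ gadgets then succeed with probability at most $\exp(-k^{0.1}/100)$. There are at most $(2k+5)^{2m}$ words, so a union bound finishes the proof.

Call a core point $(h,v,n,\varepsilon)$ \emph{deep} if $L+\ell<h\leq3L-\ell$. All but a proportion $\ell/L$ of the core is deep. For $|h'|\leq\ell$, the generator $(i,h')$ of $W$ fixes the coordinates $h,\varepsilon$ of a deep point and acts on $v$ by $\tau_{(i,h+\varepsilon h')}$. The substitution $h'\mapsto h+\varepsilon h'$ is an automorphism of $\Sigma$, so Lemma~\ref{l:trans} applies at each deep point.

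Suppose first that $d=0$ in \eqref{e:normal}, and fix the coordinates $h,n,\varepsilon$ of a deep point. Let $\tau$ be the map induced by $\mu_0$ on $V$. As $u$ is not tame, with probability at least $1-q^{-3/4}$ the non-zero $\F_2$-linear forms $v\mapsto\chi(v)$ and $v\mapsto\chi(v\tau)$ are different. They then take all four pairs of values, so both signs can be prescribed.

Now let $d\geq1$. We first note that if $0<i<d$, then a random deep point $x$ satisfies $x\mu_i\in xN_j$ with probability at most $q^{-1/2}$. Indeed, suppose that $\mu_in'$ fixes $x$, where $n'\in N_j$. Its dihedral component fixes $(h,\varepsilon)$ and is therefore trivial. So $\mu_in'$ is a non-trivial element of $W$ of length at most $j(m+1)\leq m^2$, and Lemma~\ref{l:trans} applies.

Choose the labels and $\theta$, and then independent uniform points $x_0,\ldots,x_d$ of the core and $\xi_1,\ldots,\xi_d$ of $\Xi$. Consider the conditions:
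\begin{itemize}
\item all the $x_i$ are deep;
\item the $2d$ points $x_{i-1}\mu_{i-1}$ and $x_i$, for $1\leq i\leq d$, lie in distinct $N_j$-orbits;
\item the $2d$ points $\xi_i$ and $\xi_ig_i$ lie in distinct $N_j$-orbits.
\end{itemize}
By the previous paragraph and Lemma~\ref{l:K}(i), they fail with probability $O(m\ell/L+mq^{-1/2}+m^2/L)$, which is less than $1/100$. Half of the core has each sign, and $\mu_d$ maps the deep points injectively into the core. So with probability at least $1/5$ the conditions hold, $x_0$ has sign $\sigma$, and $x_d\mu_d$ has sign $\sigma'$.

For each such tuple, the equations $\Phi(x_{i-1}\mu_{i-1})=\xi_i$ and $\Phi(x_i)=\xi_ig_i$ all hold with probability at least $|\Xi|^{-2d}$, and they imply $x_0\bar u=x_d\mu_d$. For different tuples with the same $x_0$, these events are disjoint. Summing over tuples, a uniform core point and its image have the required signs with probability at least $1/5$.
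\end{proof}

The next lemma deals with the words \eqref{e:tame}. Write $\|e\|$ for the distance from $e$ to $H\Z$.

\begin{lem} \label{l:columns}
The admissible involutions can be chosen so that the following hold.
\begin{enumerate}[(i)]
\item If $\min(e,e')\geq R^2$ and $\max(e,e')\geq H+R^2$, then $\delta(t^eyt^{e'})\geq m$.
\item Let $2\leq r\leq\nu$, and let $e_1,\ldots,e_{r-1}$ be integers not divisible by $H$. Suppose that all $|e_i|<H/2$, or that $r=2$ and $|e_1|\leq2H$. Put $D=\max(R^2,\sum\|e_i\|)$. Then $g=yt^{e_1}y\cdots t^{e_{r-1}}y$ sends at least $m$ points of $(-R^2,-R)$ into $(R,D)$, and at least $m$ points of $(-D,-R)$ into $(R,R^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (ii). Its second assertion is the first one applied to $\iota g^{-1}\iota$, so we prove the first. Choose signs $\sigma_i$ such that $\sum\sigma_ie_i\equiv\Delta\pmod H$ with $0<\Delta\leq H/2$. This is clearly possible for $r=2$. Otherwise it is possible because changing the last sign alters the sum by $2e_{r-1}\not\equiv0$. Note that $\Delta\leq D$.

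For $x\in(R,R^2)$ and $0\leq i<r$, put $\xi_i=x-\sigma_1e_1-\cdots-\sigma_ie_i$. Discard those $x$ for which some $\|\xi_i\|<R$ or some $\xi_i\equiv-\xi_{i'}\pmod H$. This removes at most $2Rr+r^2$ points. For each remaining $x$, the point $x'=\|\xi_{r-1}\|=|x-\Delta|$ lies in $(R,D)$. For $1\leq i<r$, take $P_i\in(10iH,(10i+1)H)$ congruent to $\sigma_i\xi_{i-1}$ modulo $H$. Then $P_i-e_i\equiv\sigma_i\xi_i$. We have $(-x)g=x'$ provided that $y$ sends
\begin{equation} \label{e:route}
-x\mapsto P_1,\qquad P_i-e_i\mapsto P_{i+1}\quad(1\leq i\leq r-2),\qquad P_{r-1}-e_{r-1}\mapsto x'.
\end{equation}

These $r$ requirements concern the columns of $\xi_0,\ldots,\xi_{r-1}$, in this order. Consecutive columns are different, and so are the first and the last. Hence in any one column at most one prescribed point lies in $(-H,H)$, and the absolute values of the prescribed points differ pairwise by at least $4H$. So the requirements in each column are met by an admissible involution built from \eqref{e:type1}. Therefore \eqref{e:route} holds with probability at least $((4T^2)!)^{-r}\geq R^{-1/2}$.

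Each column is used by at most $2r$ values of $x$. We can thus select at least $R^2/(5r^2)$ values for which these events are independent. By Chernoff's bound, fewer than $m$ of them occur with probability at most $\exp(-R)$. There are at most $(5H)^\nu$ tuples $(e_i)$, and $\nu\log(5H)<R/2$.

In the same way, \eqref{e:type2} shows that, except with probability $\exp(-R)$, at least $m$ points $x\in(R,R^2)$ satisfy $xz=x+H$. For these points $(-x)y=x+H$ and $(-x-H)y=x$, which gives (i). A union bound finishes the proof.
\end{proof}

At every level, we fix choices satisfying Lemmas~\ref{l:gadgets} and~\ref{l:columns}.

\section{Structure of minimal words} \label{s:words}

In this section we show that few words of small defect are needed in \eqref{e:ball}. Say that $w'$ \emph{dominates} $w$ if $\bar w'=\bar w$ and $\Lambda(w')\supseteq\Lambda(w)$. Replacing a subword by a dominating one gives a dominating word. Call $w$ \emph{minimal} if no word dominating it is shorter, or has the same length and fewer runs. The union in \eqref{e:ball} may be restricted to minimal words.

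A \emph{$k$-cluster} is the subword, possibly empty, between two successive runs of length at least $k$. Extend it by $\lfloor k/2\rfloor$ letters on each side, and call the defect of the result its \emph{cost}. These extensions are disjoint, so the costs of the $k$-clusters of a word add up to at most its defect.

\begin{lem} \label{l:isolated}
Fix $j$, and let $k=k_i$ with $i<I+J$. Let $u$ be a $k^{3/2}$-cluster of a minimal word, of cost less than $m$, whose runs are all shorter than $k$. Then the two adjacent runs have the same sign, and $u$ is tame with $r\geq1$ in \eqref{e:tame}. If $r=1$, then $u$ consists of $\lambda$ control letters representing $y$.
\end{lem}

\begin{proof}
The word $u$ is $k$-short. Let $t^e$ and $t^{e'}$ be the adjacent runs. Within distance $\lfloor k^{3/2}/2\rfloor$ of $0$, the first run leaves lit tokens at all points of one sign, and the second lights the tokens at all points of one sign. If $u$ were not tame, Lemma~\ref{l:gadgets} would give $m$ tokens lit twice in the extension of $u$. So $u$ is tame.

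Since $y$ fixes the annulus $4k^{1.3}<|x|<k^{3/2}$ pointwise, $\bar u$ moves each point with $k^{1.4}<|x|<2k^{1.4}$ by at most $\ell$. If $e$ and $e'$ had opposite signs, then the tokens at half of these points would be lit twice. So the signs agree. We treat positive signs; the other case is symmetric.

Suppose that $r\leq1$, and put $h_1=0$ if $r=0$. We claim that $v=t^{e+h_0}y^rt^{e'+h_1}$ dominates $t^eut^{e'}$. Identify each token by its position after the prefix $t^{e+h_0}$. By \eqref{e:cells}, the word $v$ lights every token in $(-k^{1.3},k^{1.3})$. Also by \eqref{e:cells}, a token lit by $u$ stays within $\ell+mk^{1.2}$ of $0$ throughout $u$, and so belongs to this interval. So does any token lit by $t^e$ or $t^{e'}$ but not by the corresponding power of $t$ in $v$. This proves the claim.

By the remarks after \eqref{e:tame}, the word $u$ has at least $|h_0+h_1|$ letters $t^{\pm1}$ and at least $r\lambda$ control letters. Hence $v$ is no longer than $t^eut^{e'}$. Minimality now excludes $r=0$. For $r=1$, it forces $u$ to have no runs and length $\lambda$.
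\end{proof}

\begin{prop} \label{p:structure}
The following hold at every level $j\geq1$.
\begin{enumerate}[(i)]
\item Every $k_i$-cluster of a minimal word has cost at least $\min(2^im_{j-1},E_j)$, for all $i\geq0$.
\item Let $v$ be a subword of a minimal word, with $\delta(v)<m$, that begins and ends with runs of length at least $\lfloor\bar k/2\rfloor$. Then
\[
v=t^{e_0}yt^{e_1}\cdots yt^{e_r},
\]
where $0\leq r\leq4$ and the $e_i$ have the same sign. If $r\geq1$, then all $|e_i|<H+R^2$. If $r\geq3$, then $|e_1|=\cdots=|e_{r-1}|=H$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $j$, and first prove (i). For $i=0$ and $j=1$, it says that a cluster has positive cost, which is clear. For $i=0$ and $j>1$, apply (ii) at level $j-1$ to the extended cluster. It has two runs of length $H_{j-1}^2/2$, so its defect is at least $m_{j-1}$.

Now let $i<I$ and consider a $k_{i+1}$-cluster. If it contains a run of length at least $k_i$, then its extension contains the extensions of two $k_i$-clusters, and the bound doubles. Otherwise, either its cost is at least $m\geq E$, or Lemma~\ref{l:isolated} shows that it contains at least $E$ control letters. This proves (i) for $i\leq I$. Since $2^I>E$, and the extension of a cluster at a larger scale contains that of a $k_I$-cluster, (i) follows for all $i$.

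Let $v$ be as in (ii). By (i), it has fewer than $\nu$ clusters at scale $k_I$, and hence at most $\nu<J$ runs of length at least $k_I$. So there are indices
\[
I\leq i<I+J,\qquad I+J+3\leq i'<I+2J+3
\]
such that no run of $v$ has length in $[k_i,k_{i+1})$ or in $[k_{i'},k_{i'+1})$. Note that $k_{i'}\geq R^3$.

Lemma~\ref{l:isolated} applies to all the $k_{i+1}$-clusters of $v$. Thus the runs of length at least $k_{i+1}$ have one sign, and the clusters between them have the form \eqref{e:tame} with $r\geq1$. Altogether there are fewer than $\nu$ factors $y$. The rest of the argument uses only $t$ and $y$, so after conjugating by $\iota$ we may assume that the sign is positive.

It follows that a $k_{i'+1}$-cluster of $v$ represents an element $t^hyt^{f_1}y\cdots t^{f_{l-1}}yt^{h'}$, with $1\leq l<\nu$, $|h|,|h'|<R$ and $0<|f_1|,\ldots,|f_{l-1}|\leq2k_{i'}$. The exponents joining different $k_{i+1}$-clusters are non-zero because $k_{i+1}>4mk_i$. The two adjacent runs have length at least $k_{i'+1}>2\nu k_{i'}+R$. If $l\geq2$, then Lemma~\ref{l:columns}(ii) gives $m$ tokens lit by both runs, which is impossible. So $l=1$, and by Lemma~\ref{l:isolated} the cluster is a spelling of $y$.

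Thus $v=t^{e_0}yt^{e_1}\cdots yt^{e_r}$ with all $e_i\geq R^3$. If $r\geq1$, Lemma~\ref{l:columns}(i) gives $e_i<H+R^2$. Suppose that $r\geq3$. The smallest of $e_1,\ldots,e_{r-1}$ has a neighbour at least as large. By Lemma~\ref{l:columns}(ii), applied to two factors $y$, it cannot be less than $H$. The same lemma, now with $D=R^2$, excludes values strictly between $H$ and $H+R^2$. Hence $e_1=\cdots=e_{r-1}=H$. Finally, if $r\geq5$, then the relation $(yt^H)^4=1$ shows that the last $m$ letters of $t^{e_0}$ and of $t^{e_4}$ light the same tokens. So $r\leq4$.
\end{proof}

For a word $v$, let $\cE(v)$ be the sum of the logarithms of the lengths of its runs, omitting one longest run.

\begin{lem} \label{l:entropy}
There is a constant $C_1$ such that the following hold for every level $j$ and every subword $v$ of a minimal word with $|v|<H_j^2$.
\begin{enumerate}[(i)]
\item We have $\cE(v)\leq C_1\delta(v)+8\log H_j$.
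\item If exactly one run of $v$ has length at least $\bar k$, then $\cE(v)\leq C_1\delta(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\delta=\delta(v)$. Runs shorter than $H_0^2$ contribute at most $2\delta\log H_0$. For any $k$, the number of counted runs of length at least $k$ equals the number of $k$-clusters.

Consider a level $l\leq j$, and let $k_i$ and $\bar k$ refer to that level in this paragraph. By Proposition~\ref{p:structure}(i), runs with lengths in $[H_{l-1}^2,\bar k)$ contribute at most
\[
\sum_{k_i<\bar k}\frac{\delta\log k_{i+1}}{\min(2^im_{l-1},E_l)}\leq\delta\left(\frac{12\log H_{l-1}}{m_{l-1}}+\frac{3q_l^{0.7}}{E_l}\right).
\]
By Proposition~\ref{p:structure}(ii), a subword spanned by five consecutive extended $\bar k$-clusters has defect at least $m_l$. So there are at most $5\delta/m_l+4$ such clusters. If there is at least one, and $v$ has a run of length at least $2H_l$, then the same proposition gives $\delta\geq m_l$. Thus runs with lengths in $[\bar k,H_l^2)$ contribute at most
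\[
18\,\delta\log H_l/m_l,
\]
plus an extra $8\log H_l$ only if the longest two runs both have lengths in $[\bar k,2H_l)$.

The extra term occurs for at most one level, and for none in case (ii). The remaining coefficients of $\delta$ have finite sum over $l$, because $\log H_l/m_l\leq2/(l+1)^2$ for $l\geq1$.
\end{proof}

\section{Density of the base subgroup} \label{s:count}

In this section we prove Theorem~\ref{t:dense}. The constants $C_2,C_3,\ldots$ are independent of $p$ and $j$. It suffices to treat sufficiently large $p$, and asymptotic notation refers to $j\to\infty$ with $p$ fixed. We use the radius
\[
n=n_j=4H+4\lambda.
\]

\begin{lem} \label{l:lower}
If $p\geq3$, then $|A(p)\cap B_S(n)|\geq\frac12Hp^{4H}$.
\end{lem}

\begin{proof}
For $0\leq e<H$, let $w_e=t^{H-e}(yt^H)^3yt^e$. By Lemma~\ref{l:relations}(ii), this word of length $n$ represents the identity, and $\Lambda(w_e)=\Lambda(w_0)t^e$ has $4H$ points. The finite set $\Lambda(w_0)$ contains $(0,H)$, so it meets every residue class modulo $d$ for $0<d<H$. Considering an extreme point of each class, we get $|\Lambda(w_0)\cap\Lambda(w_0)t^d|\leq4H-d$. Therefore
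\[
\Bigl|\bigcup_eF(w_e)\Bigr|\geq Hp^{4H}-\sum_{e<e'}p^{4H-(e'-e)}\geq Hp^{4H}\Bigl(1-\frac1{p-1}\Bigr).\qedhere
\]
\end{proof}

\begin{lem} \label{l:upper}
There is a constant $C_2$ such that $|B_S(n)\setminus A(p)|\leq(C_2/p+o(1))Hp^{4H}$ for all large $p$.
\end{lem}

\begin{proof}
We first turn Lemma~\ref{l:entropy} into a count. A word of defect $\delta$ is a sequence of at most $2\delta+1$ control letters and signed runs. The number of $l$-tuples of positive integers with product at most $2^x$ is at most $4^x(\sum_ee^{-2})^l\leq4^x2^l$. So, once either the total length or the length of a longest run is given,
\begin{equation} \label{e:count}
\text{at most $C_3^{\delta+1}4^x$ words $v$ have $\delta(v)=\delta$ and $\cE(v)\leq x$.}
\end{equation}

We sum $|F(w)|$ over minimal words $w$ with $|w|=n-i$, where $i\geq0$, and $\bar w\neq1$. By Lemma~\ref{l:entropy}(i) and \eqref{e:count}, for large $p$ the words with $i+\delta(w)\geq m$ contribute at most
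\[
\sum_{i+\delta\geq m}C_4^{\delta+1}H^{16}p^{n-i-\delta}=O(H^{16}p^{4\lambda}2^{-m})\,p^{4H}=o(p^{4H}).
\]
The last step uses $\log H=(j+1)q_j$, $\lambda\leq5q_j$ and $m=(j+1)^3(q_j-1)$.

Now suppose that $i+\delta(w)<m$. Then $w$ has a run of length at least $\bar k$. Write $w=w_1vw_2$, where $v$ extends from the first such run to the last. We have $|w_1|+|w_2|\leq2m\bar k$. By Proposition~\ref{p:structure}(ii), $v=t^{e_0}y\cdots yt^{e_r}$ with $r\leq4$, and so
\begin{equation} \label{e:total}
|e_0|+\cdots+|e_r|\geq4H-3m\bar k.
\end{equation}
For $r\geq1$ all $|e_l|<H+R^2$. Hence $r\in\{0,3,4\}$.

Let $\delta_1$ be the defect of $w_1$ followed by the first $\lceil\bar k\rceil$ letters of $v$, and define $\delta_2$ symmetrically. Then $\delta(w)\geq\delta_1+\delta_2+r\lambda$, so
\[
|F(w)|\leq p^{4H+(4-r)\lambda}\,p^{-i-\delta_1-\delta_2}.
\]
If $\delta_1=0$, then $w_1$ is empty. In general, Lemma~\ref{l:entropy}(ii) and \eqref{e:count} leave at most $C_5^{\delta_1}$ possibilities for $w_1$, and similarly for $w_2$. The set $F(w)$ does not depend on how $y$ is spelled. It is therefore determined by $r$, $i$, $w_1$, $w_2$, the sign of the $e_l$, and, when $r\geq3$, the number $|e_0|$. For large $p$,
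\[
\sum_{(i,\delta_1,\delta_2)\neq(0,0,0)}C_5^{\delta_1+\delta_2}p^{-i-\delta_1-\delta_2}\leq C_6/p.
\]

The words with $r=0$ thus contribute $O(p^{4H+4\lambda})$. If $r=3$, then \eqref{e:total} leaves at most $5m\bar k$ values of $|e_0|$, so these words contribute $O(m\bar k\,p^{4H+\lambda})$. Both contributions are $o(Hp^{4H})$, because $\log(m\bar kp^{4\lambda})=O(q_j)$ whereas $\log H=(j+1)q_j$.

Finally, let $r=4$. If $i=\delta_1=\delta_2=0$, then $|e_0|+|e_4|=H$. In this case $\bar w$ is conjugate to $(t^{\pm H}y)^4=1$, so $w$ is not among the words being counted. There are at most $4H$ values of $e_0$, so the other words with $r=4$ contribute at most $(4C_6/p)Hp^{4H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dense}]
By Lemmas~\ref{l:lower} and~\ref{l:upper}, for all large $p$,
\[
1-\gamma_{n_j}^S(A(p))\leq\frac{|B_S(n_j)\setminus A(p)|}{|A(p)\cap B_S(n_j)|}\leq\frac{2C_2}{p}+o(1)\qquad\text{as }j\to\infty.
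\]
Enlarging the constant covers the remaining values of $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abgk} G. Amir, G. Blachar, M. Gerasimova and G. Kozma, \emph{Probabilistic laws on infinite groups}, arXiv:2304.09144.

\bibitem{amv} Y. Antol\'in, A. Martino and E. Ventura, \emph{Degree of commutativity of infinite groups}, Proc. Amer. Math. Soc. \textbf{145} (2017), 479--485.

\bibitem{be} L. Bartholdi and A. Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem{cox} C. G. Cox, \emph{The degree of commutativity and lamplighter groups}, arXiv:1605.04829.

\bibitem{gacs} P. G\'acs, \emph{Reliable cellular automata with self-organization}, J. Stat. Phys. \textbf{103} (2001), 45--267.

\bibitem{gg} G. Goffer and B. Greenfeld, \emph{Probabilistic Burnside groups}, arXiv:2306.11204.

\bibitem{ggo} G. Goffer, B. Greenfeld and A. Yu. Olshanskii, \emph{Asymptotic Burnside laws}, arXiv:2409.09630.

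\bibitem{guo} D. Guo, \emph{The conjugacy ratio of abelian-by-cyclic groups}, arXiv:2410.23034.

\bibitem{hall} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{hkz} I. de las Heras, B. Klopsch and A. Zozaya, \emph{The degree of commutativity of wreath products with infinite cyclic top group}, Eur. J. Math. \textbf{10} (2024), article 25.

\bibitem{mar} M. F. Marashdeh, \emph{A phase transition in the directional growth of lamplighter groups}, arXiv:2607.21658.

\bibitem{mtvv} A. Martino, M. Tointon, M. Valiunas and E. Ventura, \emph{Probabilistic nilpotence in infinite groups}, arXiv:1805.11520.

\bibitem{mv} A. Martino and M. Valiunas, \emph{Coset correct means on groups and the probability that two elements commute}, arXiv:2511.20787.

\bibitem{schwartz} J. T. Schwartz, \emph{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

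\bibitem{tointon} M. Tointon, \emph{Commuting probabilities of infinite groups}, arXiv:1707.05565.

\bibitem{val} M. Valiunas, \emph{Negligibity of elliptic elements in ascending HNN-extensions of $\Z^m$}, arXiv preprint, August 2018.

\end{thebibliography}

\end{document}
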